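\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}}
\begin{document}

\begin{center}
{\Large\bf Cancelling the quadratic divergences of the triplet-extended scalar sector through any number of loops}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A complex scalar triplet allows all one-loop quadratic divergences of the scalar masses to cancel. We show that with this field content, and a stable potential, the cancellation necessarily fails at two loops. We then prove that, for every $n$, adding finitely many gauge singlet scalars and fermions makes the quadratic divergences of all scalars, old and new, cancel through $n$ loops. No known particle acquires a superpartner. The Veltman conditions can be made exact at any finite set of scales, and arbitrarily accurate at all scales in between. Starting from known trajectories of the triplet model, the potential stays stable and the couplings perturbative up to the Planck scale. The price is a large number of singlets, whose couplings are chosen and not enforced by a symmetry.
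\end{abstract}

\noindent PACS no.: 12.60.Fr, 11.10.Hi

\section{Introduction}

If the Standard Model (SM) is an effective theory with a cutoff $\Lambda$, the squared Higgs mass receives corrections of order $\Lambda^2$. Veltman proposed that their one-loop coefficient vanishes through a relation among the couplings \cite{veltman}. This Veltman condition (VC) fails for the measured masses. It can be restored by extra scalars, such as one or many singlets \cite{singlets}, but each new scalar brings a VC of its own.

Chakraborty and Kundu \cite{ck} observed that the complex triplet of the type-II see-saw can satisfy both VCs, because it couples to the SM leptons. In their solution the triplet VC drifts rapidly with energy, and the potential becomes unstable at a few thousand TeV. The model was later studied in dimensional regularization \cite{chabab}, with a second doublet, and as an effective theory \cite{later}. These works impose one-loop conditions. In other models the VC has been imposed at the cutoff itself \cite{planck}, which removes the leading divergence for that one value of $\Lambda$.

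The difficulty beyond one loop is well known. The leading logarithm at $n$ loops is the $(n-1)$-th derivative of the VC along the renormalization group (RG) flow \cite{einhorn,casas}. Every order thus adds one condition for every scalar. The two-loop conditions have been worked out for general theories \cite{jack}, and in simple models the demand that the cancellation persist leads back to supersymmetry \cite{susy}. We know of no extension of the SM without superpartners in which the conditions for all scalars have been solved to an arbitrary order.

In this paper we construct one. We couple the triplet model weakly to many copies of small Wess--Zumino models \cite{wz}. The use of many singlets with small portal couplings goes back to Ref.~\cite{singlets}. Two ingredients are new. First, portals to copies with different Yukawa couplings run differently, and their sum can follow any given function of the scale. Second, the divergences that the portals induce in the singlet masses can be removed exactly, without further scalars.

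Section 2 gives the VCs and the RG equations, shows that the triplet alone is not enough at two loops, and introduces the singlets. In Section 3 we state and prove the main result. Section 4 deals with the spectrum, and Section 5 is a summary.

\section{The Veltman Condition}

Let $\hbar=1/16\pi^2$ count loops, let $s=\hbar\ln(\mu/\mu_0)$ with $\mu_0$ near the weak scale, and let a dot denote $d/ds$. With a momentum cutoff, the one-loop potential contains $\frac12\hbar\Lambda^2\,{\rm Str}\,{\cal M}^2$, where scalars, Weyl fermions and vectors have weights $1$, $-2$ and $3$. For each scalar multiplet $A$, we define $Q_A$ as the coefficient of $|A|^2$ in $\frac12{\rm Str}\,{\cal M}^2$. The VC is $Q_A=0$.

To all orders, the quadratic divergence which the bare mass has to absorb is
\begin{equation}
\delta m_A^2=\Lambda^2\sum_{l\ge1}\hbar^l\sum_{r=0}^{l-1}C^A_{lr}\,\ln^r\frac{\Lambda}{\mu_0}\,,\qquad
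C^A_{r+1,r}=\frac1{r!}\,\frac{d^rQ_A}{ds^r}\bigg|_{s=0}\,,
\label{series}
\end{equation}
where the derivatives use the one-loop RG equations \cite{einhorn,casas}. The leading logarithms therefore sum to $\hbar\Lambda^2Q_A$, evaluated at $\mu=\Lambda$. The other $C^A_{lr}$ are polynomials in the dimensionless couplings at $\mu_0$. They depend on the regulator, and we will not need their values. We assume only that the regulator respects the internal symmetries.

\subsection{The triplet model}

Write the triplet as a traceless $2\times2$ matrix $X$, with $|X|^2=\Tr X^\dagger X$ and Yukawa coupling $f_{ab}L_a^TCi\tau_2XL_b$. The quartic potential is
\begin{equation}
V_4=\lambda_1|\Phi|^4+\lambda_2|X|^4+\lambda_3|\Phi|^2|X|^2
+\lambda_4\Phi^\dagger[X^\dagger,X]\Phi+\lambda_5|\Tr X^2|^2 .
\end{equation}
Stability requires, among other things, $\lambda_1\ge0$, $\lambda_2\ge0$ and $\lambda_2+\lambda_5\ge0$. Of the SM Yukawa couplings we keep that of the top, $g_t$. With $F=\Tr f^\dagger f$, and $g_1$ not GUT-normalized, the supertrace gives\footnote{Relative to the scalar terms, the gauge and Yukawa terms of $Q_X^0$ are three and two times those in Ref.~\cite{ck}. Ours follow from $\Tr{\cal M}_V^2=2(g_1^2+2g_2^2)|X|^2$ and the neutrino mass matrix $2fX^0$. The main result holds for either choice.}
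\begin{align}
Q^0_\Phi&=6\lambda_1+3\lambda_3+\tfrac34g_1^2+\tfrac94g_2^2-6g_t^2\,,\nonumber\\
Q^0_X&=8\lambda_2+2\lambda_3+4\lambda_5+3g_1^2+6g_2^2-4F\,.
\label{Q0}
\end{align}
The superscript marks the model without singlets. The RG equations that we need explicitly are \cite{schmidt,bonilla}
\begin{align}
\dot\lambda_1&=24\lambda_1^2+3\lambda_3^2+2\lambda_4^2+\lambda_1(12g_t^2-3g_1^2-9g_2^2)-6g_t^4\nonumber\\
&\quad+\tfrac38(g_1^4+2g_1^2g_2^2+3g_2^4)\,,\nonumber\\
\dot\lambda_3&=\lambda_3\left(12\lambda_1+16\lambda_2+4\lambda_3+8\lambda_5+6g_t^2+4F-\tfrac{15}2g_1^2-\tfrac{33}2g_2^2\right)\nonumber\\
&\quad+8\lambda_4^2+3g_1^4+6g_2^4\,,\nonumber\\
\dot g_t&=g_t\left(\tfrac92g_t^2-\tfrac{17}{12}g_1^2-\tfrac94g_2^2-8g_3^2\right),\nonumber\\
\dot g_i&=b_ig_i^3\,,\qquad b_i=\left(\tfrac{47}6,-\tfrac52,-7\right).
\label{rge}
\end{align}
Apart from the trilinear coupling, which plays no role here, the coefficients of $|\Phi|^2$ and $|X|^2$ run with the matrix
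\begin{equation}
\Gamma=\begin{pmatrix}12\lambda_1+6g_t^2-\frac32g_1^2-\frac92g_2^2&6\lambda_3\\
4\lambda_3&16\lambda_2+8\lambda_5+4F-6g_1^2-12g_2^2\end{pmatrix}.
\end{equation}

Suppose that both VCs hold at some scale. In $\dot\lambda_3$, eliminate $F$ with $Q^0_X=0$. Then replace $12\lambda_1+6\lambda_3$ using $Q_\Phi^0=0$, which reads
\begin{equation}
2\lambda_1+\lambda_3=\zeta\equiv2g_t^2-\tfrac14(g_1^2+3g_2^2)\,.
\end{equation}
Equations (\ref{Q0}) and (\ref{rge}) now give
\begin{align}
\dot Q^0_\Phi={}&144\lambda_1^2+18\lambda_3^2+36\lambda_4^2+36\lambda_3(2\lambda_2+\lambda_5)\nonumber\\
&+18\lambda_1(4g_t^2-g_1^2-3g_2^2)+9\lambda_3(6g_t^2-2g_1^2-5g_2^2)\nonumber\\
&+g_t^2(96g_3^2-90g_t^2+17g_1^2+27g_2^2)+23g_1^4+\tfrac92g_1^2g_2^2+\tfrac{27}2g_2^4\,.
\label{Qdot}
\end{align}
At $\mu_0=200$ GeV one has $\lambda_1=0.124$, $g_t=0.924$, $g_1=0.359$, $g_2=0.647$ and $g_3=1.153$ \cite{alam}, so that $\lambda_3=1.11$. The only undetermined terms in Eq.~(\ref{Qdot}) are the third and the fourth. Both are non-negative for a stable potential, and dropping them leaves
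\begin{equation}
\dot Q^0_\Phi>110\,.
\label{nogo}
\end{equation}
This holds for every flavour structure of $f$. The two-loop logarithm in Eq.~(\ref{series}) therefore cannot be cancelled in the triplet model. It exceeds $m_h^2$ already for $\Lambda=1.5$ TeV. Any cancellation beyond one loop needs more fields.

\subsection{The singlets}

Our building block, which we call a cell, consists of complex scalars $x_1,\dots,x_M$ and Weyl fermions $\psi_1,\dots,\psi_M$, subject to $\sum_a x_a=\sum_a\psi_a=0$. All are gauge singlets, and $M$ is odd. We impose the permutation symmetry $S_M$, familiar from the Potts field theory \cite{zia}, and a global U(1) under which $x$ and $\psi$ have charges $2$ and $-1$. These allow one Yukawa coupling, $\frac y2\sum_a x_a\psi_a\psi_a+{\rm h.c.}$, one mass operator, $|x|^2=\sum_a|x_a|^2$, and three quartics,
\begin{equation}
I_1=\sum_a|x_a|^4\,,\qquad I_2=\Big|\sum_ax_a^2\Big|^2\,,\qquad I_3=|x|^4\,.
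\end{equation}
Put $\eta=1/M$. Subscripts on a potential denote derivatives with respect to $x_a$ and $\bar x_a$, and repeated indices are contracted with the projector $P_{ab}=\delta_{ab}-\eta$. It is convenient to use $\sigma=|x|^2/(M-1)$, for which $\sigma_{a\bar a}=1$, and to define the singlet $Q$ as the coefficient of $\sigma$.

The fermion mass matrix ${\cal M}=yP\,{\rm diag}(x)P$ obeys $\Tr{\cal M}^\dagger{\cal M}=h^2|x|^2$, with $h^2=(1-2\eta)y^2$. For a cell with quartic potential $V$, the general one-loop formulae \cite{mv} give
\begin{align}
Q^{\rm cell}\sigma&=V_{a\bar a}-h^2|x|^2\,,\qquad\qquad \dot h=\tfrac32h^3\,,\nonumber\\
\dot V&=\tfrac12\langle V,V\rangle-\Tr({\cal M}^\dagger{\cal M})^2+2h^2V\,,\nonumber\\
\langle V,V'\rangle&\equiv2V_{a\bar b}V'_{b\bar a}+V_{ab}V'_{\bar a\bar b}+V_{\bar a\bar b}V'_{ab}\,.
\label{cellrg}
\end{align}
A mass term runs at the rate $\gamma=h^2+2V_{a\bar a}/|x|^2$. The Yukawa coupling is
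\begin{equation}
h^2(s)=\frac u3\,w_u(s)\,,\qquad w_u(s)=\frac1{1-us}\,,
\end{equation}
where $u>0$ is free. We call $(u,M)$ the type of the cell.

The superpotential $W=\frac y6\sum_ax_a^3$ gives the particular potential
\begin{equation}
V_*=W_a\overline{W}_{\bar a}=\tfrac14y^2(I_1-\eta I_2)\,.
\end{equation}
Here $V_{*a\bar b}V_{*b\bar a}=\Tr({\cal M}^\dagger{\cal M})^2$ and $V_{*ab}V_{*\bar a\bar b}=h^2V_*$, so $V_*$ solves Eq.~(\ref{cellrg}). On this solution $Q^{\rm cell}=0$ and $\gamma=3h^2=\dot w_u/w_u$. By the Cauchy--Schwarz inequality, $V_*\ge0$, with equality only if every $x_a$ equals $\pm x_1$. As $M$ is odd and $\sum_a x_a=0$, we have $V_*>0$ for all $x\ne0$.

We also need one perturbation of $V_*$. Direct differentiation gives
\begin{align}
\langle I_1,I_1\rangle&=40(1-2\eta)I_1+8\eta^2I_2+32\eta^2I_3\,,\nonumber\\
\langle I_1,I_2\rangle&=32I_1+8(1-\eta)I_2\,,\qquad
\langle I_1,I_3\rangle=24I_1+16(1-\eta)I_3\,,\nonumber\\
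\langle I_2,I_2\rangle&=8(M-1)I_2+32I_3\,,\qquad
\langle I_2,I_3\rangle=24I_2+16I_3\,.
\end{align}
On the coefficients of $(I_1,I_2,I_3)$, the map $\langle V_*,\cdot\,\rangle/y^2$ therefore acts as
\begin{equation}
\begin{pmatrix}10-28\eta&8&6\\-2\eta(1-2\eta)&0&-6\eta\\8\eta^2&-8\eta&4-8\eta\end{pmatrix}.
\label{matrix}
\end{equation}
Its characteristic polynomial is $(\nu-4+8\eta)[\nu^2-(10-28\eta)\nu+16\eta(1-8\eta)]$. We take the root
\begin{equation}
\nu=5-14\eta+\sqrt{25-156\eta+324\eta^2}=10-\tfrac{148}5\eta+O(\eta^2)\,.
\end{equation}
The last two rows of (\ref{matrix}) show that its eigenvector is $E=I_1+e_2I_2+e_3I_3$, with $e_2=O(\eta)$ and $e_3=O(\eta^2)$. Hence
$E_{a\bar a}=[4(1-\eta)+4e_2+2Me_3]\,|x|^2$ tends to $4|x|^2$ at large $M$. Fix $M_0\ge7$ such that it is non-zero for all $M\ge M_0$. From now on $M\ge M_0$, and $E$ is rescaled so that $E_{a\bar a}=\sigma$.

Now start the flow from $V_*+\xi E$. To first order, the perturbation grows at the rate $\nu y^2+2h^2$, so that
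\begin{equation}
Q^{\rm cell}(s)=\xi\,w_u(s)^{q_M}+O(\xi^2)\,,\quad
q_M=\frac23+\frac{\nu}{3-6\eta}=4-\frac{16}{5M}+O(M^{-2})\,.
\label{exponent}
\end{equation}
What will matter is that $q_M$ takes infinitely many values, which accumulate at 4.

The full model contains $m$ types, $j=1,\dots,m$, with $N$ identical cells of each, $\alpha=1,\dots,N$. Each cell has its own $S_M\times{\rm U}(1)$. The only renormalizable couplings between different sectors are then the portals
\begin{equation}
V_P=\frac1N\sum_{j,\alpha}\left(\kappa_{\Phi j}|\Phi|^2+\kappa_{Xj}|X|^2\right)\sigma_{j\alpha}
+\frac1{2N}\sum_{(j\alpha)\ne(k\beta)}\rho_{jk}\,\sigma_{j\alpha}\sigma_{k\beta}\,,
\label{portal}
\end{equation}
with $\rho$ a real symmetric matrix. The symmetries forbid tadpoles and mass mixing, so there are exactly $m+2$ VCs. Write $\epsilon=1/N$, and collect the $\Phi$ and $X$ components into vectors $\mathbf Q$ and $\boldsymbol\kappa_j$. Then
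\begin{equation}
\mathbf Q=\mathbf Q^0+\sum_j\boldsymbol\kappa_j\,,\qquad
Q_j=Q_j^{\rm cell}+\sum_k\rho_{jk}+\epsilon\,(2\kappa_{\Phi j}+3\kappa_{Xj}-\rho_{jj})\,.
\label{fullQ}
\end{equation}

\section{Analysis}

Take any solution of the one-loop RG equations of the triplet model on $0\le s\le L$, with finite couplings and $V_4>0$ for all non-zero fields. Fix an integer $n\ge1$, a tolerance $\delta>0$, and a finite set $S\subset[0,L]$ containing $0$. Our main result is the following.

\medskip\noindent
{\em There is a finite list of cell types such that, for every sufficiently large $N$, the singlet couplings can be chosen to have the properties below. The couplings of the triplet model at $\mu_0$ are left unchanged.
\begin{enumerate}
\item[(i)] For every scalar multiplet, $Q_A$ and its first $n-1$ derivatives vanish exactly at every point of $S$.
\item[(ii)] For every scalar multiplet, $|Q_A(s)|<\delta$ on all of $[0,L]$.
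\item[(iii)] On $[0,L]$ the full quartic potential is strictly positive, the singlet interactions are perturbative, and the couplings of the triplet model stay within $O(1/N)$ of the given solution.
\item[(iv)] When the singlet couplings are corrected order by order in $\hbar$, the whole series (\ref{series}), including subleading logarithms and constants, vanishes through $n$ loops for every scalar.
\end{enumerate}}

We first solve the problem at $\epsilon=0$, and then show that the solution survives at finite $N$.

\subsection{The RG equations at large $N$}

No fermion or gauge boson is shared between two sectors. At one loop, the portals therefore feed into other couplings only through the scalar bubble with two quartic vertices. Each portal vertex carries a factor $\epsilon$. A bubble carries a multiplicity $N$, $N-1$ or $N-2$ only when both its lines run in one cell other than the external ones, and then both vertices are portals.

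It follows that the $\beta$-functions of $\boldsymbol\kappa_j$, of $\rho$, and of the couplings within each sector are polynomials in these couplings and in $\epsilon$. We may thus treat $\epsilon$ as a continuous parameter. The couplings within a sector receive at most $O(N\epsilon^2)=O(\epsilon)$ from the portals, so at $\epsilon=0$ the triplet model and each cell run as if they were alone. Diagrams with one portal vertex renormalize each of its two bilinears like a mass term. At $\epsilon=0$ we obtain
\begin{align}
\dot{\boldsymbol\kappa}_j&=(\Gamma+\gamma_j)\boldsymbol\kappa_j+2\sum_k\frac{\boldsymbol\kappa_k\,\rho_{kj}}{M_k-1}\,,\nonumber\\
\dot\rho_{jk}&=(\gamma_j+\gamma_k)\rho_{jk}+2\sum_i\frac{\rho_{ji}\rho_{ik}}{M_i-1}\,.
\label{largeN}
\end{align}

We restrict the types to $0<u<u_*\equiv\min\{1,1/(2L)\}$. Then $w_u<2$ and $y<1$ on $[0,L]$. Abbreviate $w_j=w_{u_j}$ and $q_j=q_{M_j}$, and let $U(s)$ solve $\dot U=\Gamma U$ with $U(0)=1$.

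For $\rho=0$ and $\xi_j=0$, Eq.~(\ref{largeN}) gives $\boldsymbol\kappa_j(s)=w_j(s)U(s)\boldsymbol\kappa_j(0)$. All $Q_j$ then vanish identically, and
\begin{equation}
\mathbf Q(s)=U(s)\Big[\sum_j\boldsymbol\kappa_j(0)\,w_j(s)-\mathbf K(s)\Big]\,,\qquad
\mathbf K\equiv-U^{-1}\mathbf Q^0\,.
\label{visible}
\end{equation}
The function $\mathbf K$ is smooth and is fixed by the given solution. Still at $\epsilon=0$, the $Q_j$ do not depend on the $\boldsymbol\kappa_j$. To first order in $\rho(0)$ and $\xi_j$, Eqs.~(\ref{exponent}), (\ref{fullQ}) and (\ref{largeN}) give
\begin{equation}
Q_j(s)=w_j(s)\Big[\xi_j\,w_j(s)^{q_j-1}+\sum_k\rho_{jk}(0)\,w_k(s)\Big]\,.
\label{hidden}
\end{equation}

\subsection{Choice of the types}

For a function $\varphi\in C^n[0,L]$, let $J\varphi\in\mathbb R^D$, with $D=n|S|$, list its values and first $n-1$ derivatives at the points of $S$. Property (i) says that $JQ_A=0$. By Hermite interpolation, $J$ maps the polynomials onto $\mathbb R^D$. By the Leibniz rule, multiplication by $w_j(s)$ or by $U(s)$ acts invertibly on these data. We need two facts.

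\medskip\noindent
{\em (a) The functions $w_u$ with $0<u<u_*$ span a dense subspace of $C^n[0,L]$. In particular, the vectors $Jw_u$ span $\mathbb R^D$.}

The series $w_u=\sum_ru^rs^r$ converges in $C^n[0,L]$ for $|u|<1/L$. A continuous linear functional that vanishes on all the $w_u$ thus vanishes on every $s^r$. The polynomials are dense, so the functional is zero, and (a) follows from the Hahn--Banach theorem.

\medskip\noindent
{\em (b) As $(u,M)$ runs over the allowed types, the matrices $Jw_u\wedge Jw_u^{q_M-1}$ span all antisymmetric $D\times D$ matrices.} Here $v\wedge v'=vv'^T-v'v^T$.

Suppose that an antisymmetric form $\omega$ obeys $\omega(Jw_u,Jw_u^{q_M-1})=0$ for all types. For fixed $u$, the function $z\mapsto\omega(Jw_u,Jw_u^z)$ is entire. By Eq.~(\ref{exponent}) its zeros accumulate at $z=3$, so it vanishes identically. For $z=0,-1,-2,\dots$, the functions $w_u^z=(1-us)^{|z|}$ span the polynomials. Hence $\omega(Jw_u,\cdot\,)=0$ for every $u$, and $\omega=0$ by (a).

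\medskip
Both spaces are finite-dimensional. We can therefore pick a finite initial list of types for which the vectors $v_j=Jw_j$ span $\mathbb R^D$, and the matrices $v_j\wedge\tilde v_j$, with $\tilde v_j=Jw_j^{q_j-1}$, span the antisymmetric matrices. Adding further types preserves both properties.

By (a), we can add finitely many types and choose their $\boldsymbol\kappa_j(0)$ so that the bracket in Eq.~(\ref{visible}) has $C^n$ norm below any given $\delta'$. We then cancel its image under $J$ exactly, using the $\boldsymbol\kappa_j(0)$ of the initial list. This changes the bracket by at most a constant times $\delta'$, and the constant depends only on the initial list. For small enough $\delta'$ we have, at $\epsilon=0$,
\begin{equation}
J\mathbf Q=0\,,\qquad |\mathbf Q(s)|<\delta/2\,,\qquad Q_j(s)=0\qquad(0\le s\le L)\,.
\label{base}
\end{equation}
The types and these values of $\boldsymbol\kappa_j(0)$ are now fixed, independently of $N$.

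\subsection{Finite $N$}

Let $\theta=(\boldsymbol\kappa_j(0),\rho_{jk}(0),\xi_j)$, and let $\theta_0$ be the point just found. Solutions of differential equations depend smoothly on parameters and initial data. Near $(\theta_0,0)$ the flow thus exists on all of $[0,L]$, and
\begin{equation}
G(\theta,\epsilon)=(J\mathbf Q,JQ_1,\dots,JQ_m)
\end{equation}
is smooth, with $G(\theta_0,0)=0$. We claim that $\partial G/\partial\theta$ is surjective there.

By Eq.~(\ref{visible}), varying the $\boldsymbol\kappa_j(0)$ produces any change in $J\mathbf Q$, and it leaves the $JQ_j$ alone. By Eq.~(\ref{hidden}), it remains to solve
\begin{equation}
\xi_j\tilde v_j+\sum_k\rho_{jk}v_k=c_j\,,\qquad j=1,\dots,m\,,
\label{linear}
\end{equation}
for arbitrary $c_j\in\mathbb R^D$. The portals $\rho$ cannot do this alone, because their symmetry forces $\sum_{jk}\rho_{jk}\,v_j\wedge v_k=0$. This is why (b) is needed. It lets us choose the $\xi_j$ so that
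\begin{equation}
\sum_jv_j\wedge(c_j-\xi_j\tilde v_j)=0\,.
\label{sym}
\end{equation}
Let $B$ and $C$ be the $m\times D$ matrices with rows $v_j$ and $c_j-\xi_j\tilde v_j$. Equation (\ref{sym}) says that $B^TC$ is symmetric. Since $B$ has rank $D$, it has a left inverse $B^+$. The matrix
\begin{equation}
\rho=CB^++(CB^+)^T-(B^+)^T(B^TC)B^+
\end{equation}
is symmetric and obeys $\rho B=C+(B^+)^T(C^TB-B^TC)=C$. This solves Eq.~(\ref{linear}) and proves the claim.

The implicit function theorem now gives $\theta(\epsilon)=\theta_0+O(\epsilon)$ with $G(\theta(\epsilon),\epsilon)=0$ for all small $\epsilon$, and $\partial G/\partial\theta$ stays surjective. Setting $\epsilon=1/N$ proves (i). All running couplings lie within $O(1/N)$ of their values at $(\theta_0,0)$, uniformly on $[0,L]$. Together with Eq.~(\ref{base}), this proves (ii).

\subsection{Stability of the potential}

Put $R=|\Phi|^2+|X|^2$ and $\Sigma^2=\sum_{j\alpha}\sigma_{j\alpha}^2$. Both $V_4$ and $V_*$ are strictly positive, and $[0,L]$ is compact. Hence there is a $c>0$, independent of $s$ and of large $N$, such that $V_4\ge cR^2$ and each cell potential is at least $c\sigma^2$. Using $\sum_{j\alpha}\sigma_{j\alpha}\le\sqrt{mN}\,\Sigma$ in Eq.~(\ref{portal}), we find
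\begin{equation}
|V_P|\le\kappa_{\max}\sqrt{\frac mN}\;R\,\Sigma+\frac m2\,\rho_{\max}\,\Sigma^2\,,
\end{equation}
where the maxima are of absolute values. Here $\kappa_{\max}=O(1)$ and $\rho_{\max}=O(1/N)$. For large $N$ the full quartic potential is therefore at least $\frac c2(R^2+\Sigma^2)$, whatever the signs of the portals.

The multiplicity does not spoil perturbativity. The largest portal amplitudes are those into a normalized sum over cells. They are of order $\kappa/\sqrt N$ and $\rho$, and both tend to zero. Within a cell, $y<1$ and the potential is close to $V_*$. This proves (iii).

\subsection{Subleading terms and the range of validity}

Fix $N$. The diagrams with at most $n$ loops in Eq.~(\ref{series}) sum to zero for all $\Lambda$ if
\begin{equation}
\sum_{l=r+1}^{n}\hbar^{\,l-r-1}C^A_{lr}(\theta)=0\,,\qquad r=0,\dots,n-1\,,
\end{equation}
for every $A$. The left sides are polynomials in $\theta$ and $\hbar$. At $\hbar=0$ they are, up to factorials, the components of $G$ at $s=0$. They vanish at $\theta(1/N)$, and their derivative there is surjective. The implicit function theorem gives a solution $\theta=\theta(1/N)+\hbar\theta^{(1)}+\hbar^2\theta^{(2)}+\cdots$, for which $\delta m_A^2=O(\hbar^{n+1})$. This proves (iv), which is a statement within the loop expansion. The corrections $\theta^{(i)}$ depend on the regulator, but their existence does not.

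The range $L$ is limited only by the triplet model, which no longer has to satisfy any VC by itself. Here we use one published numerical result. Bonilla, Fonseca and Valle (Section 4 and Fig.~3 of Ref.~\cite{bonilla}) integrated the one-loop equations with $f=0$. They found a region of initial couplings for which $V_4$ is stable, and their quartic couplings stay below $\sqrt{4\pi}$, from the top mass to the Planck mass. At an interior point of that region the same holds for small non-zero $f$, by continuity. Stable trajectories that fit the neutrino data are given in Ref.~\cite{dev}.

Our result therefore applies with $L=\hbar\ln(M_{\rm Pl}/\mu_0)$. Putting $L$ in $S$ makes the sum of all leading logarithms vanish exactly for $\Lambda=M_{\rm Pl}$. Taking $\delta=16\pi^2m_h^2/M_{\rm Pl}^2$ makes that sum obey the criterion $|\delta m^2|\le m_h^2$ of Ref.~\cite{ck}, for every scalar and every cutoff up to $M_{\rm Pl}$.

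\section{Scalar Spectrum}

Mass terms do not enter the coefficient of $\Lambda^2$. Give the singlet scalars a common mass term $m_s^2|x|^2$ at $\mu_0$, with $m_s>m_h/2$. Electroweak breaking shifts their squared masses by only $O(v^2/N)$. They take no vacuum expectation value and do not mix with $\Phi$ or $X$. At tree level, the Higgs couplings, the $\rho$ parameter, the triplet masses and the neutrino mass matrix $2f\langle X^0\rangle$ are exactly those of the triplet model. Apart from mass renormalization, singlet loops need at least two portal vertices per sum over cells, and are $O(1/N)$.

The singlet masses do feed logarithmically into those of $\Phi$ and $X$, and one might fear that large $\boldsymbol\kappa_j$ enhance this effect. At leading order in $1/N$ the squared singlet masses run as $m_s^2w_j$. The vector $\mathbf m^2$ of doublet and triplet mass terms then obeys
\begin{equation}
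\dot{\mathbf m}^2=\Gamma\,\mathbf m^2+2m_s^2\,U\sum_j\boldsymbol\kappa_j(0)\,w_j^2\,.
\end{equation}
Since $w_j^2=d(sw_j)/ds$, the solution is
\begin{equation}
\mathbf m^2(s)=U(s)\,\mathbf m^2(0)+2s\,m_s^2\left[\mathbf Q(s)-\mathbf Q^0(s)\right].
\end{equation}
The bracket equals $-\mathbf Q^0$ to within $\delta$, and $s<0.25$ below the Planck scale. The leading-logarithmic correction is thus of ordinary size for weak-scale singlets, however large $N$ and the individual $\boldsymbol\kappa_j$ are.

In Ref.~\cite{ck} the triplet VC forces $f$ to be of order one. With realistic neutrino mixing this is hard to reconcile with $\mu\to e\gamma$, which requires $|(f^\dagger f)_{e\mu}|<2.4\times10^{-4}$ for a 1 TeV triplet \cite{dev}. In our model the $\kappa_{Xj}$ take over that role, so $f$ may be small.

\section{Summary}

With a stable potential, the triplet model can cancel its quadratic divergences at one loop but not at two, as Eq.~(\ref{nogo}) shows. With additional gauge singlets, the divergences of all scalars cancel through any prescribed number of loops. The VCs can also be held to any accuracy at all scales, while the potential stays stable up to the Planck scale. Supersymmetry appears only as an approximate property of each singlet cell. The proof used nothing about $\mathbf Q^0$ except its smoothness, so it also covers regulators that weight the gauge loops differently \cite{chabab}.

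This is an existence result, and it has clear limits. The field content depends on $n$ and $\delta$, and we have not found a single finite model that works to all orders. The relations among the couplings are imposed, so they remain a tuning unless an ultraviolet theory explains them \cite{casas}. We have not minimized $N$. As a rough estimate, the term $96g_t^2g_3^2$ in $\dot Q^0_\Phi$ calls for $\kappa$ of order $10^2$ when $u<1$, which suggests $N\gg10^4$ already at two loops. Finally, we have worked in flat space and ignored cosmology. So many species would lower the scale at which gravity becomes strong \cite{dvali}, and the massless singlet fermions would have to stay out of equilibrium in the early universe. How few singlets suffice at two loops is the natural next question.

\begin{thebibliography}{99}
\bibitem{veltman} M.~J.~G.~Veltman, Acta Phys.\ Polon.\ B {\bf 12}, 437 (1981).
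\bibitem{singlets} A.~Kundu and S.~Raychaudhuri, Phys.\ Rev.\ D {\bf 53}, 4042 (1996); B.~Grzadkowski and J.~Wudka, Phys.\ Rev.\ Lett.\ {\bf 103}, 091802 (2009); I.~Chakraborty and A.~Kundu, Phys.\ Rev.\ D {\bf 87}, 055015 (2013).
\bibitem{ck} I.~Chakraborty and A.~Kundu, Phys.\ Rev.\ D {\bf 89}, 095032 (2014) [arXiv:1404.1723].
\bibitem{chabab} M.~Chabab, M.~C.~Peyran\`ere and L.~Rahili, arXiv:1512.07280.
\bibitem{later} B.~Ait Ouazghour and M.~Chabab, arXiv:2305.08030; J.~Das and N.~Kumar, arXiv:2301.05524.
\bibitem{planck} Y.~Hamada, H.~Kawai and K.~Oda, Phys.\ Rev.\ D {\bf 87}, 053009 (2013); A.~Latosi\'nski, A.~Lewandowski, K.~A.~Meissner and H.~Nicolai, arXiv:1507.01755.
\bibitem{einhorn} M.~B.~Einhorn and D.~R.~T.~Jones, Phys.\ Rev.\ D {\bf 46}, 5206 (1992); C.~Kolda and H.~Murayama, JHEP {\bf 0007}, 035 (2000).
\bibitem{casas} J.~A.~Casas, J.~R.~Espinosa and I.~Hidalgo, JHEP {\bf 0411}, 057 (2004).
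\bibitem{jack} I.~Jack and D.~R.~T.~Jones, Phys.\ Lett.\ B {\bf 234}, 321 (1990); Nucl.\ Phys.\ B {\bf 342}, 127 (1990); M.~S.~Al-sarhi, I.~Jack and D.~R.~T.~Jones, Z.\ Phys.\ C {\bf 55}, 283 (1992).
\bibitem{susy} T.~Inami, H.~Nishino and S.~Watamura, Phys.\ Lett.\ B {\bf 117}, 197 (1982); N.~G.~Deshpande, R.~J.~Johnson and E.~Ma, Phys.\ Rev.\ D {\bf 29}, 2851 (1984).
\bibitem{wz} J.~Wess and B.~Zumino, Phys.\ Lett.\ B {\bf 49}, 52 (1974).
\bibitem{schmidt} M.~A.~Schmidt, Phys.\ Rev.\ D {\bf 76}, 073010 (2007); Erratum {\bf 85}, 099903 (2012).
\bibitem{bonilla} C.~Bonilla, R.~M.~Fonseca and J.~W.~F.~Valle, Phys.\ Rev.\ D {\bf 92}, 075028 (2015) [arXiv:1508.02323].
\bibitem{alam} Z.~Alam and S.~P.~Martin, arXiv:2211.08576.
\bibitem{zia} R.~K.~P.~Zia and D.~J.~Wallace, J.\ Phys.\ A {\bf 8}, 1495 (1975).
\bibitem{mv} M.~E.~Machacek and M.~T.~Vaughn, Nucl.\ Phys.\ B {\bf 222}, 83 (1983); {\bf 236}, 221 (1984); {\bf 249}, 70 (1985).
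\bibitem{dev} P.~S.~Bhupal Dev, C.~Miralles Vila and W.~Rodejohann, arXiv:1703.00828.
\bibitem{dvali} G.~Dvali, arXiv:0706.2050.
\end{thebibliography}
\end{document}
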